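\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\mcO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[A short proof of Tange's vanishing theorem]{A short proof of Tange's vanishing theorem for the first cohomology of Frobenius kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic $p>0$ with Borel subgroup $B$, and write $\g$ and $\fb$ for their Lie algebras. Tange proved, under mild restrictions on $p$, that $H^1(G_r,k[\g])$, $H^1(B_r,k[\fb])$, $H^1(G_r,k[G])$ and $H^1(B_r,k[B])$ vanish for the adjoint actions and all $r\ge1$. We obtain all four statements from one short argument: a cocycle is the coboundary of a rational function, and the poles of that function can be removed by subtracting an invariant. For $k[G]$ and $k[B]$ the argument only needs the roots to have nonzero differential, so it also applies in bad characteristic.
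\end{abstract}

\maketitle

\section*{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$, a connected reductive $k$-group $G$ and a Borel subgroup $B$. Each of these groups acts on itself by conjugation and on its Lie algebra, $\g$ or $\fb$, by the adjoint action. The Frobenius kernels $G_r$ and $B_r$ therefore act on the corresponding algebras of regular functions. The main result of Tange's paper \cite[Thms.~1--5]{Ta} is that for all $r\ge1$
\begin{align}
H^1(G_r,k[\g])&=H^1(B_r,k[\fb])=0,\label{eq.lie}\\
H^1(G_r,k[G])&=H^1(B_r,k[B])=0.\label{eq.group}
\end{align}
For \eqref{eq.lie} he assumes Jantzen's standard hypotheses, recalled in Section~\ref{ss.regular}. For \eqref{eq.group} he assumes:
\begin{itemize}
\item[$(*)$] $G$ is a central quotient of a direct product whose factors are tori, general linear groups, groups $\SL_l$ with $p\nmid l$, or simply connected simple groups not of type $A$ for which $p$ is good.
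\end{itemize}
We give a simpler proof of \eqref{eq.lie} under the same hypotheses, and of \eqref{eq.group} under the weaker hypothesis that $d\alpha\ne0$ for all roots $\alpha$. The latter holds for every $G$ when $p>2$.

Section~\ref{s.prelim} lists the standard facts that we use. Section~\ref{s.criterion} contains the whole argument for $r=1$, in the form of a criterion for an action on a smooth affine variety. We check the criterion for the Lie algebras in Section~\ref{s.lie} and for the groups in Section~\ref{s.group}. An induction in Section~\ref{s.higher} then gives all $r$.

Let us compare this with earlier work. Tange shows that $H^1(G_1,k[\g])$ is both torsion and torsion-free over $k[\g]^G$. For the torsion-freeness he combines the freeness of $k[\g]$ over $k[\g]^G$, the normality of the nilpotent cone, a degree formula of Skryabin \cite{Sk} and a splitting lemma of Nakayama type. For $k[G]$ he reduces to simple groups and $\GL_l$, and uses a local form of that lemma and the normality of all fibres of the adjoint quotient. For $r>1$ he repeats the argument with the Hochschild complex. We need none of these steps. Our main input is the differential criterion for regularity together with the codimension of the non-regular set. These are the classical facts from which the normality of the fibres is usually derived.

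We do keep Tange's two-step plan, and his observation that the generic step comes from the injectivity of $k[G/T]$, for $T$ a maximal torus. The description of the infinitesimal invariants in Lemma~\ref{lem.poles}(ii) is also known: see \cite{Ve}, \cite{FP}, \cite{Do} and, for general actions, \cite[Thm.~5.4]{Sk}. Codimension $3$ is a familiar condition for passing from local to global solutions, for instance in Malgrange's singular Frobenius theorem \cite{Ma}.

The idea of the proof is the following. A cocycle with values in $k[\g]$ is the coboundary of a rational function $f$. Take the basic invariants $s_1,\dots,s_n$ as part of a local coordinate system and expand $f$ in monomials, with $p$-th powers as coefficients. The derivatives of $f$ along the orbits are regular, so only the monomials in the $s_i$ alone can have coefficients with poles. Such coordinates exist outside codimension $3$, so these poles are the poles of globally defined coefficients. Subtracting the resulting invariant makes $f$ regular.

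\section{Preliminaries}\label{s.prelim}
For a ring $A$ of characteristic $p$ we write $A^p$ for the subring of $p$-th powers. We put $I_d=\{0,\dots,p-1\}^d$ and use multi-index notation $z^c=z_1^{c_1}\cdots z_d^{c_d}$ for $c\in I_d$. The empty set has infinite codimension.

\subsection{The first Frobenius kernel}\label{ss.kernel}
Let $H$ be a connected linear algebraic group with Lie algebra $\h$. Modules for $H_1$ are the same as restricted $\h$-modules, and $M^{H_1}=M^\h$, see \cite[I.9.6]{Ja1}. The regular module $k[H]$ is injective for $H_1$, see \cite[I.4.12, I.5.13]{Ja1}.

If $H$ acts on an irreducible variety $X$, then $\h$ acts on $k(X)$ by derivations. This makes $k(X)$ a restricted $\h$-module in which all $p$-th powers are invariant. We write $\h\cdot x\subseteq T_xX$ for the space of values at $x$ of these vector fields. It is the image of the differential of the orbit map.

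\subsection{Two facts on smooth varieties}\label{ss.smooth}
Let $V$ be a smooth irreducible affine variety.
\begin{enumerate}[(S1)]
\item Call $z_1,\dots,z_d\in k[V]$ \emph{coordinates} if their differentials form a basis of every cotangent space. In that case $z:V\to\mathbb A^d$ is \'etale, so the $z^c$, $c\in I_d$, are a basis of $k[V]$ over $k[V]^p$, see \cite[Prop.~3.2]{Il}. Thus every $f\in k(V)$ has a unique expansion $f=\sum_cf_c^p\,z^c$ with $f_c\in k(V)$, and $f$ is regular on $V$ if and only if all $f_c$ are.
\item A rational function which is regular outside a closed set of codimension $\ge2$ is regular on $V$. If $Z\subseteq V$ is closed of codimension $\ge3$, then $H^1(V\setminus Z,\mcO)=H^2_Z(V,\mcO)=0$, because $k[V]$ is Cohen--Macaulay, see \cite[Ex.~III.2.3, III.3.3, III.3.4]{Ha}.
\end{enumerate}

\subsection{Regular elements}\label{ss.regular}
Write $B=TU$ with $T$ a maximal torus and $U$ the unipotent radical, and let $\ft$ and $\fu$ be their Lie algebras. The roots of $B$ are called positive. Put $n=\dim T$ and $N=\dim U$, so that $\dim G=2N+n$. Every element of $G$ has a conjugate in $B$, and every element of $\g$ has a conjugate in $\fb$, see \cite[11.10, 14.25]{Bo}. An element of $G$ or $\g$ is \emph{regular} if its centraliser in $G$ has the least possible dimension $n$. For groups we use one result of Steinberg \cite[Thms.~1.3, 8.1]{St}, valid for all $p$.
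\begin{enumerate}[(R1)]
\item In a simply connected semisimple group the non-regular elements form a closed set of codimension $\ge3$. The differentials of the fundamental characters are linearly independent at every regular element.
\end{enumerate}

The \emph{standard hypotheses} are that $G$ has simply connected derived group, that $p$ is a good prime for $G$, and that $\g$ carries a non-degenerate $G$-invariant bilinear form $\langle\ ,\ \rangle$. They have the following consequences.
\begin{enumerate}[(R1)]\setcounter{enumi}{1}
\item All roots have $d\alpha\ne0$, and $\fu$ contains a regular element \cite[\S2.2, Lem.~3.1.1]{Ri}. For each $x\in\g$ the centralisers $G_x$ and $\g_x$ have the same dimension \cite[2.9]{Ja2}.
\item The algebra $k[\g]^G$ has $n$ generators $s_1,\dots,s_n$. Each fibre of the map $s=(s_1,\dots,s_n):\g\to\mathbb A^n$ is a finite union of orbits, and the $ds_i$ are linearly independent at every regular element \cite[7.13, 7.14]{Ja2}.
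\end{enumerate}

The next lemma goes back to Veldkamp \cite[Thm.~4.12]{Ve}, see also \cite[3.2]{BG}. We recall the proof in order to cover all primes allowed by the standard hypotheses.

\begin{lem}\label{lem.codim}
Under the standard hypotheses, the closed set $E$ of non-regular elements has codimension $\ge3$ in $\g$, and $E\cap\fb$ has codimension $\ge2$ in $\fb$.
\end{lem}
\begin{proof}
Let $h\in\ft$ and $u\in\fu$. If no $d\alpha(h)$ is zero, then $\ad(h+u)$ has $2N$ nonzero eigenvalues, counted with multiplicity, so $h+u$ is regular. Hence $E\cap\fb$ lies in the union of the hyperplanes $\Ker(d\alpha)+\fu$. Each of these contains a regular element by (R2), which proves the second claim.

Since $h$ lies in the closure of the $T$-orbit of $h+u$, we have $s(h+u)=s(h)$. So $s(E)\subseteq\bigcup_\alpha s(\Ker d\alpha)$ has dimension $\le n-1$. The orbit of any $x\in\g$ has even dimension, because $\g_x$ is the radical of the alternating form $(y,y')\mapsto\langle x,[y,y']\rangle$. By (R3) the fibres of $s|_E$ therefore have dimension $\le2N-2$, and $\dim E\le2N+n-3$.
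\end{proof}

\section{A vanishing criterion}\label{s.criterion}
In this section $H$ is any connected linear algebraic group acting on a smooth irreducible affine variety $X$. Put $A=k[X]$ and $L=k(X)$. Let $s_1,\dots,s_n\in A^H$, put $m=\dim X-n$, and assume the following.
\begin{enumerate}[({A}1)]
\item The $ds_i$ are linearly independent on an open set $X^\circ$ whose complement has codimension $\ge3$.
\item We have $\dim\h\cdot x\ge m$ outside a closed set of codimension $\ge2$.
\item There are a torus $T\subseteq H$ and a smooth irreducible closed subvariety $S\subseteq X$, fixed pointwise by $T$, such that the action map $H/T\times S\to X$ has bijective differential at some point.
\end{enumerate}

\begin{lem}\label{lem.poles}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item If $f\in L$ and $\h\cdot f\subseteq A$, then $f\in A+L^\h$.
\item $A^\h=\bigoplus_{a\in I_n}A^ps^a$.
\end{enumerate}
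\end{lem}
\begin{proof}
(i). By (A1) we can cover $X^\circ$ by affine open sets $V$ on each of which the $s_i$ extend to coordinates $s_1,\dots,s_n,z_1,\dots,z_m$. Fix one such $V$ and put $\partial_j=\partial/\partial z_j$. The vector fields from $\h$ kill the $s_i$, so they are $k[V]$-linear combinations of $\partial_1,\dots,\partial_m$. If $\dim\h\cdot x\ge m$ at $x\in V$, then Cramer's rule expresses each $\partial_j$ as a combination of vector fields from $\h$ with coefficients regular at $x$. So $\partial_jf$ is regular at $x$. By (A2) and (S2) it is regular on all of $V$.

Now expand as in (S1):
$$f=\sum_{a\in I_n,\ b\in I_m}f_{ab}^p\,s^az^b,\qquad
\partial_jf=\sum_{a,\,b\,:\ b_j\ne0}b_j\,f_{ab}^p\,s^az^b/z_j.$$
The second sum is the expansion of $\partial_jf$, so $f_{ab}\in k[V]$ whenever $b\ne0$. Writing $f_{a,V}$ for $f_{a0}$, we get
\begin{equation}\label{eq.local}
f-\sum_af_{a,V}^p\,s^a\in k[V].
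\end{equation}

If $V'$ is another member of the cover, then $\sum_a(f_{a,V}-f_{a,V'})^ps^a$ is regular on $V\cap V'$. By (S1) so is each $f_{a,V}-f_{a,V'}$. For fixed $a$ these differences form a \v Cech cocycle of $\mcO_{X^\circ}$, and $H^1(X^\circ,\mcO)=0$ by (S2). Hence there are $u_{a,V}\in k[V]$ such that $g_a:=f_{a,V}-u_{a,V}\in L$ is independent of $V$. The function $g=\sum_ag_a^ps^a$ lies in $L^\h$. By \eqref{eq.local}, $f-g$ is regular on every $V$, so it lies in $A$ by (S2).

(ii). If $f\in A^\h$, then the same argument gives $\partial_jf=0$ for all $j$. So $f=\sum_af_{a,V}^p\,s^a$ with $f_{a,V}\in k[V]$. The $s^a$ are linearly independent over $L^p$, so the $f_{a,V}$ do not depend on $V$, and they lie in $A$ by (S2). The other inclusion is clear.
\end{proof}

\begin{prop}\label{prop.criterion}
$H^1(H_1,A)=0$.
\end{prop}
\begin{proof}
We show that the map $\iota$ in the exact sequence
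$$L^\h\to(L/A)^\h\to H^1(H_1,A)\xrightarrow{\ \iota\ }H^1(H_1,L)$$
is both injective and zero. Lemma~\ref{lem.poles}(i) says that the first map is surjective, so $\iota$ is injective.

Put $Y=H/T\times S$. By (A3), $k(Y)$ is a finite separable extension of $L$, say $k(Y)=L(w)$ of degree $d$. By separability also $k(Y)=L(w^p)$, so $k(Y)=\bigoplus_{i=0}^{d-1}Lw^{pi}$. The summands are $\h$-stable, since $\h$ kills $w^p$. Projecting onto the summand $L$, we can write the inclusion $A\to L$ as a composite of $H_1$-homomorphisms
$$A\to k[Y]\to k(Y)\to L.$$
But $k[Y]=k[H]^T\otimes k[S]$ is a direct summand of $k[H]\otimes k[S]$, with $H$ acting trivially on $k[S]$. So it is an injective $H_1$-module, and $\iota=0$.
\end{proof}

\section{The modules $k[\g]$ and $k[\fb]$}\label{s.lie}

\begin{thm}\label{thm.lie}
Under the standard hypotheses, $H^1(G_1,k[\g])=H^1(B_1,k[\fb])=0$.
\end{thm}
\begin{proof}
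We check (A1)--(A3). For $(H,X)=(G,\g)$ take the $s_i$ from (R3), so that $m=2N$. Then (A1) and (A2) hold by (R2), (R3) and Lemma~\ref{lem.codim}.

For $(H,X)=(B,\fb)$ let the $s_i$ be a basis of the linear functions on $\fb/\fu$, on which $B$ acts trivially. Then $m=N$, and (A1) holds with $X^\circ=X$. If $x\in\fb$ is regular in $\g$, then $\dim\fb_x\le\dim\g_x=n$, so $\dim\fb\cdot x\ge N$. Thus (A2) follows from Lemma~\ref{lem.codim}.

In both cases take $S=\ft$, and choose $h\in\ft$ with all $d\alpha(h)\ne0$. The differential of $H/T\times\ft\to\h$ at $(T,h)$ has image $[\h,h]+\ft=\h$. The two varieties have the same dimension, so (A3) holds.
\end{proof}

\section{The modules $k[G]$ and $k[B]$}\label{s.group}

\begin{thm}\label{thm.group}
If $d\alpha\ne0$ for all roots $\alpha$ of $G$, then $H^1(G_1,k[G])=H^1(B_1,k[B])=0$.
\end{thm}
\begin{proof}
Write $G=\tilde G/Z$, where $\tilde G$ is the product of a simply connected semisimple group and a torus, and $Z$ is a finite central diagonalisable subgroup scheme \cite[II.1.18]{Ja1}. Let $\tilde B=\tilde T\tilde U$ be the Borel subgroup over $B=TU$, and identify the roots of $\tilde G$ with those of $G$. Since $Z$ is central, conjugation induces actions of $G$ on $\tilde G$ and of $B$ on $\tilde B$. Decomposing into weight spaces for translation by $Z$ shows that $k[G]$ and $k[B]$ are direct summands of the modules $k[\tilde G]$ and $k[\tilde B]$. So it is enough to check (A1)--(A3) for $(H,X)=(G,\tilde G)$ and $(B,\tilde B)$. We identify $T_xX$ with $\Lie(X)$ by right translation. Then
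$$\h\cdot x\supseteq(1-\Ad x)\Lie(X).$$

(A1). For $\tilde G$ take the fundamental characters of the semisimple factor together with a basis of the character group of the torus factor, and apply (R1). For $\tilde B$ take a basis of the character group of $\tilde B/\tilde U$; then $X^\circ=X$. We have $m=2N$ and $m=N$ respectively.

(A2). Let $E\subseteq\tilde G$ be the closed $G$-stable set on which $\dim\g\cdot x<2N$. We claim that $E\cap\tilde B$ has codimension $\ge2$ in $\tilde B$. This suffices for $\tilde B$, since $\dim\fb_x\le\dim\g_x\le n$ for $x\in\tilde B\setminus E$, where $\fb_x$ and $\g_x$ are the infinitesimal stabilisers. It suffices for $\tilde G$ because $E$ is the image of $G\times^B(E\cap\tilde B)$.

If $x\in t\tilde U$ with $t\in\tilde T$ and no $\alpha(t)$ equals $1$, then $1-\Ad x$ has $2N$ nonzero eigenvalues, so $x\notin E$. Hence $E\cap\tilde B$ lies in the union of the irreducible hypersurfaces $C\tilde U$, where $C$ is a component of $\Ker(\alpha)\subseteq\tilde T$ for a positive root $\alpha$. We must find a point outside $E$ on each of them.

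For a root $\beta\ne\pm\alpha$ the group $\Ker(\alpha)\cap\Ker(\beta)$ has codimension $2$. So we can choose $t\in C$ with $\beta(t)\ne1$ for all such $\beta$. Let $u_\alpha:k\to\tilde U$ be the root homomorphism, and let $e_\alpha,h_\alpha,e_{-\alpha}\in\tilde\g=\Lie(\tilde G)$ be the images of the standard basis of $\mathfrak{sl}_2$. Here $h_\alpha\ne0$, because the derived group of $\tilde G$ is simply connected. Put $x=tu_\alpha(1)$; this is a Jordan decomposition. Then $\g\cdot x$ contains
\begin{itemize}
\item $\bigoplus_{\beta\ne\pm\alpha}\tilde\g_\beta$, on which $1-\Ad x$ is invertible;
\item $(1-\Ad x)e_{-\alpha}=e_\alpha-h_\alpha$;
\item $e_\alpha$, because $t'\cdot x=u_\alpha(\alpha(t')-1)\,x$ for $t'\in T$, and $d\alpha\ne0$ on $\ft$.
\end{itemize}
These span a space of dimension $2N$, so $x\notin E$.

(A3). Take $S=\tilde T$, and choose $t\in\tilde T$ with all $\alpha(t)\ne1$. The image of the differential of $H/T\times\tilde T\to X$ at $(T,t)$ contains $(1-\Ad t)\Lie(X)+\Lie(\tilde T)=\Lie(X)$, and the dimensions agree.
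\end{proof}

\begin{rem}\label{rem.hyp}
Condition $(*)$ implies the hypothesis of Theorem~\ref{thm.group}. Indeed, $d\alpha=0$ means that $\alpha$ is divisible by $p$ in the character group, and then the same is true in the product covering $G$. Since $\langle\alpha,\alpha^\vee\rangle=2$, this forces $p=2$. But for $p=2$ the only factors allowed in $(*)$ are tori, $\GL_l$, and $\SL_l$ with $l$ odd, and all their roots have nonzero differential.
\end{rem}

\begin{rem}
The hypothesis of Theorem~\ref{thm.group} cannot be omitted. For $G=\SL_2$ and $p=2$, the quotients $\g/\ft$ and $\fb/\ft$ are nonzero abelian Lie algebras with a basis killed by the $p$-map. So $H^1(G_1,k)$ and $H^1(B_1,k)$ are nonzero. Evaluation at $1$ shows that $k$ is a direct summand of $k[G]$ and of $k[B]$.
\end{rem}

\section{The higher Frobenius kernels}\label{s.higher}
By Lemma~\ref{lem.poles}(ii) the $H_1$-invariants of $A$ are a sum of Frobenius twists of $A$. This makes the passage to higher kernels formal.

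\begin{prop}\label{prop.higher}
In the situation of Section~\ref{s.criterion}, $H^1(H_r,A)=0$ for all $r\ge1$.
\end{prop}
\begin{proof}
We use induction on $r$, starting from Proposition~\ref{prop.criterion}. For $r>1$ the Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{Ja1} gives an exact sequence
$$0\to H^1(H_r/H_1,A^\h)\to H^1(H_r,A)\to H^1(H_1,A)=0.$$
The $s^a$ are $H$-invariant, so by Lemma~\ref{lem.poles}(ii) the $H$-module $A^\h$ is a direct sum of copies of $A^p$. The group $H/H_1$ has coordinate ring $k[H]^p$, and its $(r-1)$-th Frobenius kernel is $H_r/H_1$, see \cite[I.9.5]{Ja1}. The $p$-th power maps $k[H]\to k[H]^p$ and $A\to A^p$ are semilinear isomorphisms which respect the Hopf algebra structures and the coactions. They therefore induce a bijection $H^1(H_{r-1},A)\to H^1(H_r/H_1,A^p)$, and the first of these groups is zero by induction.
\end{proof}

\begin{thm}\label{thm.higher}
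Let $r\ge1$.
\begin{enumerate}[{\rm(i)}]
\item Under the standard hypotheses, $H^1(G_r,k[\g])=H^1(B_r,k[\fb])=0$.
\item If $d\alpha\ne0$ for all roots $\alpha$, in particular if $(*)$ holds, then $H^1(G_r,k[G])=H^1(B_r,k[B])=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop.higher} to the four actions for which (A1)--(A3) were checked in the proofs of Theorems~\ref{thm.lie} and~\ref{thm.group}. For (ii), pass to the direct summands $k[G]$ of $k[\tilde G]$ and $k[B]$ of $k[\tilde B]$, and use Remark~\ref{rem.hyp}.
\end{proof}

\end{document}
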